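\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\vol}{Vol}

\begin{document}

\title[A short proof of the persistence asymptotics]{A short proof of the persistence asymptotics for stationary Gaussian fields with spectral singularity}
\author{Claude}
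\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldheim, Feldheim and Muirhead determined the log-asymptotics of the probability that a stationary Gaussian field with a spectral singularity of order $\alpha\in[0,d)$ stays positive on a large ball. We give a short and elementary proof of their theorem, under the same hypotheses. The proof estimates the mean of the conditioned field, using the fact that on a sparse lattice the absolutely continuous part of the field is almost white noise. It also yields their entropic repulsion theorem, with convergence in $L^2$ and without their doubling condition.
\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be $\R^d$ or $\Z^d$, and let $f$ be a centred stationary Gaussian field (SGF) on $\X$ with continuous paths. Its \emph{covariance kernel} $K$ and \emph{spectral measure} $\mu$ are related by $K(x)=\E[f(0)f(x)]=\int e^{-2\pi i\lambda\cdot x}\,d\mu(\lambda)$. We study the \emph{persistence event} on the ball $B(T)$ and its logarithmic cost,
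\[ A_T:=\{f\ge 0 \text{ on } B(T)\},\qquad \theta(T):=-\log\P[A_T]. \]

A strongly correlated field persists by rising as a whole, far enough to leave room for its local fluctuations. This effect is called \emph{entropic repulsion}. Bolthausen, Deuschel and Zeitouni \cite{bdz95} found the height of the repulsion and the asymptotics of $\theta$ (on boxes) for the lattice free field, and Sakagawa \cite{sak03} and Kurt \cite{kur07} treated fields built from higher powers of the Laplacian. For general one-dimensional processes, the order of magnitude of $\theta$ was studied in \cite{dm17} under positive correlations, and in \cite{ff15,ffn21} by spectral methods.

Feldheim, Feldheim and Muirhead \cite{ffm26} recently obtained the exact asymptotics for a broad class of SGFs whose spectral measure is singular at the origin, assuming neither a Markov property nor positive correlations. Theirs is the only proof we know of in this generality. It separates the low and high frequencies of $f$ by smooth truncations, and shows that persistence forces the low frequency part to be large \emph{everywhere} on a slightly smaller ball.

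In this paper we give a much shorter proof, in which frequencies are not separated. We show only that local averages of $f$ are large \emph{in expectation}, given $A_T$. This can be checked one location at a time, and it is enough because expectation is linear.

\smallskip
\textbf{Notation.} We write $dx$ for Lebesgue measure on $\R^d$ or counting measure on $\Z^d$. If $\X=\Z^d$, frequencies lie in the torus $\T^d=\R^d/\Z^d$, represented by $[-\frac12,\frac12)^d$. In both space and frequency, $B(r)$ is the closed Euclidean ball of radius $r$ centred at $0$. The set of probability measures on $D$ is $\cP(D)$. For a compactly supported finite signed measure $\eta$ on $\X$ we put $\langle f,\eta\rangle=\int f\,d\eta$ and $\hat\eta(\lambda)=\int e^{-2\pi i\lambda\cdot x}d\eta(x)$. The relation $a\sim b$ means $a/b\to1$. Implicit constants may depend on anything that is held fixed in the limit.

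\subsection{Persistence and entropic repulsion}
The \emph{energy} of $\eta$ is
\[ \en[\eta]:=\var\langle f,\eta\rangle=\iint K(x-y)\,d\eta(x)\,d\eta(y)=\int|\hat\eta|^2\,d\mu . \]
By weak compactness, some $\nu_T\in\cP(B(T))$ minimises $\en$ over $\cP(B(T))$. As in \cite{ffm26}, the \emph{capacity} and the \emph{equilibrium potential} of $B(T)$ are
\[ C_T=\capa_f(B(T)):=1/\en[\nu_T],\qquad h_T:=C_T\,(K*\nu_T). \]
Note that $C_T$ is positive and non-decreasing in $T$. Let $\mu_{a.c.}$ and $\mu_{s.c.}$ be the absolutely continuous and singular continuous parts of $\mu$, and let $m$ be the total mass of $\mu_{a.c.}$. The hypotheses are:
\begin{flalign}
\text{(Singularity of order $\alpha$)} && \mu[B(\delta)]=\delta^{\alpha+o(1)}\quad\text{as }\delta\to0, && \label{e:blowup}\\
\text{(Non-singularity)} && m>0\quad\text{and}\quad\mu_{s.c.}=0, && \label{e:sing}\\
\text{(Regular capacity growth)} && C_{T+T^{1-\eps}}\sim C_T\quad\text{for each }\eps>0. && \label{e:capcon}
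\end{flalign}
The main result is \cite[Theorem 1]{ffm26}:

\begin{theorem}[Log-asymptotics for the persistence probability]\label{t:main}
If \eqref{e:blowup}--\eqref{e:capcon} hold with $\alpha\in[0,d)$, then
\[ \theta(T)\sim m(d-\alpha)\,C_T\log T\qquad\text{as }T\to\infty. \]
\end{theorem}

The same estimates describe the conditioned field. One part of the description needs a further hypothesis:
\begin{flalign}
\text{(Origin dominance)} && \sup_{\delta>0}\,\sup_u\,\frac{\mu[u+B(\delta)]}{\mu[B(\delta)]}<\infty. && \label{e:ds}
\end{flalign}

\begin{theorem}[Entropic repulsion]\label{t:er}
In the setting of Theorem \ref{t:main}, put $\ell_T=\sqrt{2m(d-\alpha)\log T}$.
\begin{enumerate}[{\rm (a)}]
\item There are numbers $\kappa_T\to0$ such that every compactly supported finite signed measure $\eta$ on $\X$ satisfies
\[ \E\big[\langle f/\ell_T-h_T,\eta\rangle^2\,\big|\,A_T\big]\le\kappa_T\,C_T\,\en[\eta]. \]
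\item Assume also \eqref{e:ds}. Let $\varphi:\R^d\to\R$ be bounded, measurable and compactly supported, and let $\eta_T=T^{-d}\varphi(x/T)\,dx$. Then
\[ \E\big[\langle f/\ell_T-h_T,\eta_T\rangle^2\,\big|\,A_T\big]\to0. \]
\end{enumerate}
\end{theorem}

Part (b) contains \cite[Theorem 2]{ffm26}. That theorem gives convergence in probability, for a smaller class of $\varphi$, under the extra assumption $\mu[B(2\delta)]=O(\mu[B(\delta)])$.

\subsection{Heuristics and outline of the proof}
Multiplying $f$ by a positive constant changes neither theorem, so \emph{we assume from now on that $m=1$}.

Raising $f$ by $\ell h_T$ costs $\ell^2C_T/2$, where $C_T=T^{\alpha+o(1)}$. Keeping $T^d$ independent standard Gaussians above $-\ell$ costs about $T^de^{-\ell^2/2}$. The second cost becomes negligible as $\ell$ passes $\ell_T$, which suggests that $\theta(T)\sim\ell_T^2C_T/2$. The lower bound on $\P[A_T]$ follows this reasoning directly. The upper bound has three steps.
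\begin{enumerate}[(1)]
\item On a sparse lattice, and after adding a field of small variance, $f$ contains standard white noise as an independent summand (Lemma \ref{l:noise}).
\item Hence, on a set of $T^{d(1-\eps)}$ points of this lattice, it is far less likely than $A_T$ that $f$ is non-negative with average appreciably below $\ell_T$ (Proposition \ref{p:local}). Given $A_T$, each such average therefore has mean at least about $\ell_T$.
\item Integrating these averages against an equilibrium measure gives a single Gaussian variable with variance about $1/C_T$ and conditional mean at least about $\ell_T$. An event that moves the mean so far must cost at least about $\ell_T^2C_T/2$ (Lemma \ref{l:cond}).
\end{enumerate}

\subsection{Further remarks}
\subsubsection{Comparison with the original proof}
We do not need the spectral truncations of \cite{ffm26}, its smoothing lemmas for capacity and persistence, or its gradient estimates. Nor do we use the results of Klein, Landau and Shucker \cite{kls82}, Marcus \cite{mar74} and Royen \cite{roy14} on which it draws. Apart from elementary facts we quote only the Borell--TIS and Khatri--\v{S}id\'ak inequalities, both in the lower bound on $\P[A_T]$. Discrete and continuous fields are treated together. We do not revisit the other results of \cite{ffm26}, such as its bounds under weaker hypotheses and its evaluation of $C_T$ for regularly varying fields.

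\subsubsection{Sources of the ideas}
Extracting white noise on a sublattice and then using the log-concavity of the normal distribution function is an argument of Feldheim and Feldheim \cite[Section 3]{ff15}, developed further in \cite{ffn21}. There a portion of the variance suffices, whereas the exact constant requires all of $m$. Absorbing an approximation error into an added independent field is borrowed from \cite[Lemma 2.21]{ffm26}. Block averages over sparse lattices are also used for Markov fields \cite{bdz95,kur07}. The bound \eqref{e:ball} parallels \cite[Proposition 2.22]{ffm26}, and the shift inequality \eqref{e:shift} is classical (see \cite{ls01}). Lemma \ref{l:cond} is a variant of the standard entropy inequality. Lemmas \ref{l:cap} and \ref{l:energy} are versions of \cite[Lemmas 2.11 and 2.13]{ffm26}, proved here from scratch. The orthogonal decomposition in Section \ref{s:er} also underlies \cite[Lemma 4.2]{ffm26}, which has a precursor in \cite{cn20}. Our contribution is to show that the sublattice argument can be made sharp, and that conditional means convert it into both theorems.

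\subsection{Outline of the paper}
Section \ref{s:prelim} contains three short lemmas. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Theorem \ref{t:er} in Section \ref{s:er}.

\section{Preliminary results}\label{s:prelim}

\subsection{Gaussian inequalities}
Let $Z$ be a standard Gaussian variable and $\Phi$ its distribution function. Then $\log\Phi$ is concave, $\P[|Z|>t]\le e^{-t^2/2}$ for $t\ge0$, and $1-\Phi(t)=e^{-(1+o(1))t^2/2}$ as $t\to\infty$.

If $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2$ symmetric and non-negative, then $f$ has the law of $f_1+f_2$, where the $f_i$ are independent SGFs with spectral measures $\mu_i$. They may be taken continuous, since $f_1-f_2$ also has the law of $f$.

We use two classical inequalities for a centred Gaussian family $(Y_i)_{i\ge0}$. They apply to the processes below through countable dense sets of points.
\begin{itemize}
\item \emph{Borell--TIS} \cite[Theorem 2.1.1]{at07}. If the family is almost surely bounded and $\var Y_i\le s^2$ for all $i$, then $M=\E\sup_iY_i$ is finite, and $\P[\sup_i|Y_i|>M+t]\le2e^{-t^2/(2s^2)}$ for $t>0$.
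\item \emph{Khatri--\v{S}id\'ak} \cite{kha67,sid67}. For all $t_i>0$,
\[ \P\big[|Y_i|\le t_i\text{ for all }i\ge0\big]\ge\P\big[|Y_0|\le t_0\big]\;\P\big[|Y_i|\le t_i\text{ for all }i\ge1\big]. \]
\end{itemize}

\begin{lemma}[Effect of conditioning]\label{l:cond}
Let $A$ be an event of probability $e^{-\theta}$, and let $X,X'$ be independent standard Gaussian variables. Then $\E[X^2+X'^2\mid A]\le2\theta+2$. In particular, every centred Gaussian variable $Y$ satisfies
\begin{equation}\label{e:cond}
\E[Y\mid A]^2\le(2\theta+2)\var Y .
\end{equation}
\end{lemma}

\begin{proof}
The variable $U=(X^2+X'^2)/2$ is exponential with mean one, so
\[ \E[U\mid A]\le\theta+e^{\theta}\,\E[(U-\theta)_+]=\theta+1. \]
For \eqref{e:cond}, write $Y$ as a multiple of $X$ and use Jensen's inequality.
\end{proof}

\subsection{Energy and capacity}

\begin{lemma}[Size of the capacity]\label{l:cap}
Assume \eqref{e:blowup} with $\alpha\in[0,d)$. Then
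\[ C_T\le\frac{4}{\mu[B(\frac1{6T})]},\qquad C_T=T^{\alpha+o(1)},\qquad\text{and}\qquad h_T\ge1\text{ on }B(T). \]
\end{lemma}

\begin{proof}
For $|\lambda|\le\frac1{6T}$ we have $\operatorname{Re}\hat\nu_T(\lambda)\ge\cos\frac\pi3=\frac12$. This gives the first bound, and hence $C_T\le T^{\alpha+o(1)}$.

Conversely, fix $\eps\in(0,1)$ and an integer $k\ge d/\eps$. Let $\tau$ be the uniform probability measure on $[-n,n]^d\cap\X$, where $n=\lfloor T/(k\sqrt d)\rfloor$, so that the convolution power $\tau^{*k}$ lies in $\cP(B(T))$. For both choices of $\X$ we have $|\hat\tau(\lambda)|\le\prod_j\min\{1,(n|\lambda_j|)^{-1}\}$, which is $O(T^{-\eps})$ outside $B(T^{\eps-1})$. Therefore
\[ 1/C_T\le\int|\hat\tau|^{2k}\,d\mu\le\mu[B(T^{\eps-1})]+O(T^{-d})=T^{-\alpha(1-\eps)+o(1)} . \]
As $\eps$ is arbitrary, the second claim follows.

Finally, for $x\in B(T)$ the derivative of $\en[(1-t)\nu_T+t\delta_x]$ at $t=0$ equals $2(h_T(x)-1)/C_T$. It is non-negative because $\nu_T$ is a minimiser.
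\end{proof}

\subsection{SGFs on sparse lattices}
Recall that $m=1$. Nothing else about $\mu$ is used in the next lemma.

\begin{lemma}[Extracting white noise]\label{l:noise}
For every $\delta>0$ there are $R\in\N$ and SGFs $g,\xi,\psi$ on $R\Z^d$ such that $f,g,\xi,\psi$ are independent, $\var g(0)\le\delta^2$, the values of $\xi$ are i.i.d.\ standard Gaussians, and
\[ f+g\overset{d}{=}\xi+\psi\qquad\text{on }R\Z^d. \]
\end{lemma}

\begin{proof}
Let $\rho\in L^1(\R^d)$ be the density of $\mu_{a.c.}$, extended by zero outside $[-\frac12,\frac12)^d$ if $\X=\Z^d$. The spectral measure $\mu_R$ of $(f(Rz))_{z\in\Z^d}$ is the image of $\mu$ under $\lambda\mapsto R\lambda\bmod\Z^d$. Hence $\mu_R\ge\rho_R(u)\,du$ on $\T^d$, where
\[ \rho_R(u)=R^{-d}\sum_{k\in\Z^d}\rho\Big(\frac{u+k}{R}\Big). \]
We have $\rho_R\to\int\rho=1$ in $L^1(\T^d)$ as $R\to\infty$. Indeed, for a continuous compactly supported function these Riemann sums converge uniformly to the integral, and the general case follows by density because $\rho\mapsto\rho_R$ is a linear contraction from $L^1(\R^d)$ to $L^1(\T^d)$.

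Choose $R$ with $\int(1-\rho_R)_+\,du\le\delta^2$. Identifying $R\Z^d$ with $\Z^d$, let $g$, $\xi$ and $\psi$ have the spectral measures
\[ (1-\rho_R)_+\,du,\qquad du,\qquad\text{and}\qquad\mu_R+(1-\rho_R)_+\,du-du . \]
All three are symmetric and non-negative, and $f+g$ and $\xi+\psi$ have equal spectral measures.
\end{proof}

\section{Bounds on the persistence probability}\label{s:proof}

From here on the hypotheses of Theorem \ref{t:main} are in force, and $T$ is large.

\subsection{Proof of Theorem \ref{t:main} -- Part I: Lower bound on the probability}
We show that
\begin{equation}\label{e:partI}
\theta(T)\le(d-\alpha+o(1))\,C_T\log T .
\end{equation}
Fix $\eps>0$ and set
\[ t=\sqrt{2(d-\alpha+\eps)\log T},\qquad\ell=t+3\eps\sqrt{d\log T},\qquad S=\{|f|\le\ell\text{ on }B(T)\}. \]

\smallskip
\textbf{Bounding $\P[S]$.}
Since $\mu_{s.c.}=0$, we may write $f=f_1+f_2+f_3$ with independent SGFs, where $f_1$ has spectral measure $\mu_{a.c.}$, $f_2$ has variance at most $\eps^2/2$, and $f_3$ has a finitely supported spectral measure. Thus $f_1$ has variance one, while $f_3$ is a finite trigonometric sum and so is almost surely bounded on $\X$.

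Let $[x]=\lfloor nx\rfloor/n$, coordinatewise, with $n\in\N$ fixed so large that $\var(f_1(x)-f_1([x]))\le\eps^2/2$ for all $x$. (On $\Z^d$ we have $[x]=x$.) Put $r(x)=f(x)-f_1([x])$. The process $r-f_3$ is locally bounded, has variance at most $\eps^2$, and has a law invariant under integer translations. By Borell--TIS, the supremum of $|r-f_3|$ on a unit lattice cube exceeds $2\eps\sqrt{d\log T}$ with probability at most $T^{-2d+o(1)}$. A union bound over $O(T^d)$ cubes and the boundedness of $f_3$ give
\[ \P\big[\,|r|\le3\eps\sqrt{d\log T}\text{ on }B(T)\big]\ge\tfrac12 . \]
On this event, $S$ occurs as soon as $|f_1|\le t$ at the $O(T^d)$ points $[x]$, $x\in B(T)$. Applying Khatri--\v{S}id\'ak once for each of these points, we get
\begin{equation}\label{e:ball}
\P[S]\ge\tfrac12\big(1-e^{-t^2/2}\big)^{O(T^d)}\ge\tfrac12\exp\big(-O(T^{\alpha-\eps})\big).
\end{equation}

\smallskip
\textbf{Shifting the field.}
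The variable $W=\langle f,\nu_T\rangle$ has variance $1/C_T$. It is uncorrelated with $f-Wh_T$, hence independent of it. Subtracting $\ell h_T$ from $f$ therefore amounts to replacing $W$ by $W-\ell$, which multiplies the density by $e^{-\ell C_TW-\ell^2C_T/2}$. Since $h_T\ge1$ on $B(T)$,
\begin{equation}\label{e:shift}
\begin{split}
\P[A_T]&\ge\P\big[\,|f-\ell h_T|\le\ell\text{ on }B(T)\big]\\
&=e^{-\ell^2C_T/2}\,\E\big[e^{-\ell C_TW}\id_S\big]\ge e^{-\ell^2C_T/2}\,\P[S].
\end{split}
\end{equation}
The last step uses the symmetry $f\mapsto-f$ to replace $e^{-\ell C_TW}$ by $\cosh(\ell C_TW)\ge1$.

Together, \eqref{e:ball} and \eqref{e:shift} give $\theta(T)\le\ell^2C_T/2+O(1+T^{\alpha-\eps})$. The error term is $o(C_T\log T)$, because $C_T$ is non-decreasing and equals $T^{\alpha+o(1)}$. Letting $T\to\infty$ and then $\eps\to0$ proves \eqref{e:partI}. \qed

\subsection{Persistence with a small average}
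For a field $F$ on a finite set $Q$, write $\overline F=|Q|^{-1}\sum_{y\in Q}F(y)$.

\begin{proposition}[Small averages are unlikely]\label{p:local}
Let $b,\beta>0$ with $b+\beta<1$. There is $R\in\N$ such that, for all large $N$ and all $Q\subset R\Z^d$ with $|Q|=N$,
\[ \P\Big[f\ge0\text{ on }Q,\ \ \overline f\le\sqrt{2b\log N}\,\Big]\le\exp(-N^\beta). \]
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $b':=\frac12(\sqrt{2b}+4\delta)^2<1-\beta$, and take $R,g,\xi,\psi$ from Lemma \ref{l:noise}. Put $\ell=\sqrt{2b\log N}$ and $a=2\delta\sqrt{\log N}$, and let $p$ be the probability in question. By a union bound, $|g|\le a$ on $Q$ with probability at least $1-N^{-1}\ge\frac12$. As $g$ is independent of $f$,
\begin{align*}
p/2&\le\P\big[\xi+\psi\ge-a\text{ on }Q,\ \ \overline\xi+\overline\psi\le\ell+a\big]\\
&\le\P\big[\,\overline\xi<-1\big]+\P\big[\xi+\psi\ge-a\text{ on }Q,\ \ \overline\psi\le\ell+a+1\big].
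\end{align*}
The first term is at most $e^{-N/2}$. For the second, the concavity of $\log\Phi$ gives
\[ \P\big[\xi+\psi\ge-a\text{ on }Q\,\big|\,\psi\big]=\prod_{y\in Q}\Phi(\psi(y)+a)\le\Phi(\overline\psi+a)^N . \]
Since $1-\Phi(\ell+2a+1)=N^{-b'+o(1)}$, we conclude that
\[ p/2\le e^{-N/2}+\Phi(\ell+2a+1)^N\le e^{-N/2}+\exp\big(-N^{1-b'+o(1)}\big). \]
This suffices because $\beta<1-b'<1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} -- Part II: Upper bound on the probability}
Fix $\gamma\in(0,d-\alpha)$. We shall construct $\sigma_T\in\cP(B(T))$ with
\begin{equation}\label{e:sigma}
\en[\sigma_T]\le\frac{1+o(1)}{C_T}\qquad\text{and}\qquad\E\big[\langle f,\sigma_T\rangle\,\big|\,A_T\big]\ge(1-o(1))\sqrt{2\gamma\log T}.
\end{equation}
Then \eqref{e:cond}, with $Y=\langle f,\sigma_T\rangle$, gives $\theta(T)+1\ge(\gamma-o(1))\,C_T\log T$. Letting $\gamma\uparrow d-\alpha$ and recalling \eqref{e:partI}, we obtain Theorem \ref{t:main}.

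\smallskip
\textbf{Choosing the measure.}
Take $\eps>0$ with $d':=d(1-\eps)>\gamma+\alpha$. Put $b=\gamma/d'$, choose $\beta\in(\alpha/d',1-b)$, and let $R$ be given by Proposition \ref{p:local}. Set
\[ Q=R\Z^d\cap B(T^{1-\eps}),\qquad N=|Q|=T^{d'+o(1)},\qquad T'=T-T^{1-\eps}. \]
Let $\sigma_T$ be the average of the translates of $\nu_{T'}$ by the points of $Q$. Thus $\sigma_T\in\cP(B(T))$, and
\[ \langle f,\sigma_T\rangle=\int f_Q\,d\nu_{T'},\qquad\text{where }f_Q(x)=\frac1N\sum_{y\in Q}f(x+y). \]

\smallskip
\textbf{Bounding the energy.}
Since $\en$ is convex and translation invariant, $\en[\sigma_T]\le1/C_{T'}$. For large $T$ we have $T'\le T\le T'+(T')^{1-\eps/2}$, so $C_{T'}\sim C_T$ by \eqref{e:capcon} and monotonicity. This is the first half of \eqref{e:sigma}.

\smallskip
\textbf{Bounding the conditional mean.}
Put $\ell=\sqrt{2b\log N}\sim\sqrt{2\gamma\log T}$ and let $x\in B(T')$. On $A_T$ we have $f\ge0$ on $x+Q$. By stationarity and Proposition \ref{p:local},
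\[ \P[f_Q(x)\le\ell\mid A_T]\le\exp\big(\theta(T)-N^\beta\big). \]
The right-hand side does not depend on $x$. It tends to zero, since $\theta(T)\le T^{\alpha+o(1)}$ by \eqref{e:partI} and Lemma \ref{l:cap}, while $N^\beta=T^{\beta d'+o(1)}$ and $\beta d'>\alpha$. As $f_Q(x)\ge0$ on $A_T$, it follows that
\[ \E[f_Q(x)\mid A_T]\ge(1-o(1))\,\ell\qquad\text{uniformly in }x\in B(T'). \]
Integrating against $\nu_{T'}$ gives the second half of \eqref{e:sigma}, and completes the proof. \qed

\section{Entropic repulsion}\label{s:er}

\subsection{Proof of Theorem \ref{t:er}(a)}
Let $X=\sqrt{C_T}\,\langle f,\nu_T\rangle$, a standard Gaussian variable, and let $s=\ell_T\sqrt{C_T}$. By Theorem \ref{t:main}, $2\theta(T)+2\sim s^2$. We show that the conditional mean of $X$ alone nearly exhausts the bound of Lemma \ref{l:cond}, which leaves no room for any other deviation.

For $\sigma_T$ as in \eqref{e:sigma}, the inequality $h_T\ge1$ on $B(T)$ gives
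\[ \en[\sigma_T-\nu_T]=\en[\sigma_T]-\frac{2\langle h_T,\sigma_T\rangle}{C_T}+\frac1{C_T}\le\en[\sigma_T]-\frac1{C_T}=o(1/C_T). \]
By \eqref{e:cond}, the conditional means of $\langle f,\sigma_T\rangle$ and $\langle f,\nu_T\rangle$ therefore differ by $o(\ell_T)$. Since $\gamma<d-\alpha$ in \eqref{e:sigma} is arbitrary,
\begin{equation}\label{e:meanX}
\E[X\mid A_T]\ge(1-o(1))\,s .
\end{equation}

Given $\eta$, write $\langle f,\eta\rangle=pX+qX'$, where $X'$ is a standard Gaussian variable independent of $X$. Then $p=\langle h_T,\eta\rangle/\sqrt{C_T}$ and $p^2+q^2=\en[\eta]$, so $\langle f-\ell_Th_T,\eta\rangle=p(X-s)+qX'$. By the Cauchy--Schwarz inequality and Lemma \ref{l:cond},
\begin{align*}
\E\big[\langle f-\ell_Th_T,\eta\rangle^2\,\big|\,A_T\big]&\le\en[\eta]\;\E\big[(X-s)^2+X'^2\,\big|\,A_T\big]\\
&\le\en[\eta]\,\big(2\theta(T)+2-2s\,\E[X\mid A_T]+s^2\big).
\end{align*}
The last factor does not depend on $\eta$, and by \eqref{e:meanX} it is $o(s^2)=o(\ell_T^2C_T)$. \qed

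\subsection{Proof of Theorem \ref{t:er}(b)}
In view of part (a), only the following bound remains.

\begin{lemma}[Energy of macroscopic averages]\label{l:energy}
Under the hypotheses of Theorem \ref{t:er}(b), $\en[\eta_T]=O(1/C_T)$.
\end{lemma}

\begin{proof}
Take $M\ge1$ such that $\varphi(x)=0$ for $|x|>M$, and put $\delta=1/(6MT)$. Let $\tau$ be the uniform probability measure on the frequency ball $B(\delta)$. The real function $\chi(x)=\int e^{2\pi iu\cdot x}d\tau(u)$ is at least $\frac12$ on $B(MT)$. Hence $\eta_T=\chi w\,dx$ for a bounded function $w$ supported in $B(MT)$ with $\int w^2\,dx=O(T^{-d})$. Then $\hat\eta_T=\hat w*\tau$, so $|\hat\eta_T|^2\le|\hat w|^2*\tau$ by Jensen's inequality. By Fubini's theorem, \eqref{e:ds} and Plancherel's identity,
\[ \en[\eta_T]\le\int|\hat w(u)|^2\,\frac{\mu[u+B(\delta)]}{\vol B(\delta)}\,du\le O\big(T^d\mu[B(\delta)]\big)\int w^2\,dx=O\big(\mu[B(\delta)]\big). \]
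Finally, $\mu[B(\delta)]\le4/C_T$ by Lemma \ref{l:cap}.
\end{proof}

\end{document}
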